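\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{The minimal connectivity for collective dynamics in sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many inputs per node a sparse network needs to sustain a prescribed collective motion, described by a map $F$. The threshold is $e^{2s(F)}$, where the stretching rate $s(F)$ equals the topological entropy for piecewise monotone interval maps. Below the threshold, no choice of units and wiring succeeds. Above it, $F$ is reproduced to any given accuracy by deterministic chaotic maps with arbitrarily weak diffusive coupling, forever in the thermodynamic limit and for exponentially long times on a fixed random graph. The Lyapunov spectrum of these networks is extensive and is obtained in closed form. Two inputs per node suffice for periodic, quasiperiodic and weakly chaotic collective motion.
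\end{abstract}

\maketitle

An average over many chaotic units need not settle to a constant. Persistent macroscopic motion has long been known in globally coupled maps \cite{kaneko} and in high-dimensional lattices \cite{chate}. With global coupling, this motion can itself be chaotic \cite{shibata}.

In a sparse network each node has $K$ inputs, and $K$ stays fixed as the size $N$ grows. Collective oscillations occur in sparse neural models \cite{neural}, and chaotic averages occur in random automata \cite{bagnoli}. Luccioli, Olmi, Politi and Torcini \cite{lopt} simulated three different kinds of unit. In each case they found collective motion above a critical connectivity, ranging from about ten to several tens, together with an extensive Lyapunov spectrum. They left the role of the coupling strength open. The limit $N\to\infty$ has since been described by local weak convergence \cite{lrw} and by dynamical cavity methods \cite{metz}. These methods provide equations for a given model, but do not say which motions a given $K$ permits. The closest result we know concerns complete synchronization, whose linear stability in strongly coupled random networks requires $K>e^{2\lambda}$, with $\lambda$ the Lyapunov exponent of the unit \cite{gade}.

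In this Letter we prove that every macroscopic map $F$ has a sharp threshold $e^{2s(F)}$ for the connectivity. It is a lower bound for all discrete-time units, synchronized or not. It is attained within the class of coupled maps of Ref.~\cite{lopt}, at arbitrarily weak coupling. In particular, with suitable units the tens of links seen in simulations can be reduced to two.

The microscopic dynamics of the optimal networks is also under control. All Lyapunov exponents are positive, and their distribution has an explicit limit. An extensive spectrum was recently derived for densely connected neural networks \cite{clark}. Here it holds at fixed $K$, without noise, in the collective phase.

After stating the result we treat three classes of systems: (i) arbitrary units, which give the lower bound; (ii) noisy automata, which attain it; (iii) expanding maps, which reproduce those automata exactly. We then compute $s(F)$.

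\medskip
{\it Coupled maps.}
As in Ref.~\cite{lopt}, the basic model is
\be
x_{t+1}(i)=(1-g)f(x_t(i))+g\,h_t(i),
\label{model}
\ee
with local field $h_t(i)=\sum_jP_{ij}f(x_t(j))$. Here $P=S/K$, and $S_{ij}=1$ if $j$ is an input of $i$. In a {\it random regular network}, $S$ is uniform among the $0$--$1$ matrices with zero diagonal and all row and column sums equal to $K$. It is drawn once and kept fixed.

For the lower bound we allow much more. A {\it network of connectivity $K$} is a sequence of directed graphs, $N\to\infty$, with in-degrees at most $K$ and with node states in any measurable space. The state $x_{t+1}(i)$ may be any measurable function of $x_t(i)$, of the states of the inputs at time $t$, and of noise. Graph, rules and noise are independent of the initial condition.

The target motion is a continuous map $F:X\to X$. Here $X\subset\mathbb R^d$ is a compact connected smooth manifold, possibly with boundary, such as an interval or a torus. Let $\Pi$ be a Lipschitz retraction of a neighbourhood of $X$ onto $X$.

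A {\it preparation} is a family of laws $\rho_m$, $m\in X$. Given $m$, the initial states are drawn independently from $\rho_m$. We require bounded Fisher information, in the form
\be
d_H(\rho_m,\rho_{m'})\le C_0|m-m'|,
\label{prep}
\ee
where $d_H^2=\int(\sqrt{d\rho}-\sqrt{d\rho'})^2$ and $C_0$ is any constant. Some such condition is needed, since even uncoupled copies of $F$ follow $F$ forever if they start from exactly the same point.

For a bounded $\mathbb R^d$-valued observable $\varphi$, the mean field is $\overline\varphi_t=N^{-1}\sum_i\varphi(x_t(i))$. Its thermodynamic limit is $H_t(m)=\lim_N\mathbb E\,\overline\varphi_t$. We say that $H_t$ {\it tracks $F$ with accuracy $\eps$} if for every $m\in X$ there are points $m_0=m,m_1,m_2,\dots$ of $X$ such that, for all $t\ge0$,
\be
|m_{t+1}-F(m_t)|\le\eps,\qquad |H_t(m)-m_t|\le\eps .
\label{track}
\ee

An {\it $\eps$-chain} of length $n\ge1$ is a sequence of continuous maps $M_0={\rm id},M_1,\dots,M_n$ of $X$ with $\sup|M_{k+1}-F\circ M_k|\le\eps$ for $k<n$. Define
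\be
s_\eps(F)=\inf\frac{\log^+\Lip(M_n)}{n},\quad s(F)=\lim_{\eps\downarrow0}s_\eps(F),
\ee
where $\Lip$ is the Lipschitz constant, $\log^+=\max(\log,0)$, and the infimum runs over all $\eps$-chains. A chain can be repeated, by setting $M_{jn+k}=M_k\circ M_n^{\,j}$. The result is again an $\eps$-chain, and $\Lip(M_{jn})\le\Lip(M_n)^j$.

\medskip\noindent
{\bf Theorem.}
{\it (a) If $K<e^{2s(F)}$, there is $\eps_0>0$ such that no network of connectivity $K$, with any preparation and observable, tracks $F$ with accuracy $\eps_0$.

(b) Let $K>e^{2s(F)}$, let $\eps>0$, and let $g\in(0,1/2)$ be rational. There are a mixing, piecewise linear map $f$ of $[0,1)$ with constant slope $\sigma$, a preparation and an observable for which model (\ref{model}) on a random regular network has the following properties.

(b1) For every $t$ and $m$, $\overline\varphi_t$ converges in probability to $H_t(m)$, and $H_t$ tracks $F$ with accuracy $\eps$.

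(b2) There is $c>0$ such that the following holds for a fraction of graphs tending to one. For every $m$, the finite-size field $\overline\varphi_t$ satisfies (\ref{track}) in place of $H_t(m)$ for all $t\le e^{cN}$, outside a set of initial conditions of probability at most $e^{-cN}$.

(b3) All $N$ Lyapunov exponents are positive. Their empirical distribution converges in probability to the law of $\log\sigma+\log|1-g+g\nu|$, where $\nu\in\mathbb C$ has density
\be
\frac{K-1}{\pi(1-|\nu|^2)^2},\qquad |\nu|<K^{-1/2}.
\label{okm}
\ee
If $X=[0,1]$ one can take $\varphi=f$, so that $\overline\varphi_t$ is the average of the local fields $h_t(i)$.

(c) If $F$ is $C^1$, then $s(F)\le\lim_tt^{-1}\log^+\sup\|DF^t\|<\infty$. For interval maps $s(F)\ge\htop(F)$, the topological entropy, with equality if $F$ is piecewise monotone. For a torus map $\theta\mapsto A\theta+\omega$, $s(F)=\log^+R(A)$, where $R$ is the spectral radius.}
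\medskip

Mixing means here that the iterates under $f$ of every density converge in $L^1$ to the same limit. The mean field of uncoupled units therefore tends to a constant, and the motion in (b) is created by the coupling.

\medskip
{\it Arbitrary units.}
We first prove (a). Condition on the graph and the noise. Then $x_t(i)$ is a function of the initial states of at most
\[
V_t=1+K+\dots+K^t\le(t+1)K^t
\]
upstream nodes. The quantity $d_H^2$ is subadditive over independent factors, and $\int|d\rho-d\rho'|\le2d_H$. Apply these facts to the joint law of the upstream initial states, average over $i$, graph and noise, and let $N\to\infty$. This gives
\be
|H_t(m)-H_t(m')|\le2C_0\sup|\varphi|\,\sqrt{V_t}\;|m-m'| .
\label{speed}
\ee
Hence the growth rate of macroscopic perturbations obeys
\be
\lambda_{\rm coll}:=\limsup_{t\to\infty}\frac{\log^+\Lip(H_t)}{t}\le\frac12\log K .
\label{lcoll}
\ee

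Suppose that $H_t$ tracks $F$ with a small accuracy $\eps$, and put $M_t=\Pi\circ H_t$ for $t\ge1$. Then $|M_t(m)-m_t|\le\Lip(\Pi)\eps$. By uniform continuity of $F$, the maps ${\rm id},M_1,\dots,M_t$ form an $\eps'$-chain for every $t$. Here $\eps'$ depends only on $\eps$, $F$ and $X$, and tends to zero with $\eps$. Therefore
\be
s_{\eps'}(F)\le\lambda_{\rm coll}\le\tfrac12\log K .
\label{sandwich}
\ee
If $s(F)>\frac12\log K$, this fails for all sufficiently small $\eps$, which proves (a).

\medskip
{\it Noisy automata.}
Assume now that $K>e^{2s(F)}$, so that $K\ge2$. The idea is that $n$ rounds of averaging shrink the differences between nodes by about $K^{-n/2}$. This outweighs the stretching caused by one application of $M_n$.

For a field $w$ on the nodes, let $\overline w$ be its mean and $\|w\|^2=N^{-1}\sum_i|w(i)|^2$. Since $P$ is doubly stochastic, it preserves constants and means and does not increase $\|\cdot\|$.

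\medskip\noindent
{\bf Lemma.}
{\it Fix $n\ge1$, $\beta>0$ and a cube $Q$ in a Euclidean space, and put $\theta_n=(n+2)K^{-n/2}$. With probability tending to one, a random regular network satisfies}
\be
\|P^nw-\overline w\|\le\theta_n\|w-\overline w\|+\beta
\label{avg}
\ee
{\it for all fields $w$ with values in $Q$.}
\medskip

{\it Proof.} First let $S$ be a sum of $K$ independent uniform permutation matrices. By Bordenave and Collins \cite{bc}, the norm of a polynomial in these matrices, restricted to fields of zero mean, converges in probability to the norm of the same polynomial in the regular representation of the free group. By Haagerup's inequality \cite{haagerup}, a linear combination of reduced words of length $n$ has norm at most $n+1$ times the $\ell^2$ norm of its coefficients. For $P^n$ this bound is $(n+1)K^{-n/2}$. Hence the bounded nonnegative quantity
\[
\Delta=\sup_w\big(\|P^nw-\overline w\|^2-\theta_n^2\|w-\overline w\|^2\big)
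\]
vanishes with probability tending to one, and $\mathbb E\Delta\to0$. A transposition in one permutation changes a bounded number of rows of $P^n$, and so changes $\Delta$ by $O(1/N)$. The bounded-difference inequality for permutations \cite{maurey} gives ${\rm Prob}(\Delta>\beta^2)\le e^{-c'N}$ for some $c'>0$ and large $N$.

It remains to compare the two ensembles. Every $0$--$1$ matrix with all line sums $K$ is an ordered sum of $K$ permutation matrices in at least $(K!^2/K^K)^N$ ways \cite{schrijver}. A uniform pairing of $KN$ outgoing with $KN$ incoming half-links has no loops or repeated links with probability bounded away from zero \cite{wormald}. There are thus at least ${\rm const}\cdot(KN)!/K!^{2N}$ regular networks. The probability of each in the uniform ensemble exceeds its probability in the permutation ensemble by a factor of at most
\[
{\rm const}\cdot\frac{N!^K\,K^{KN}}{(KN)!}=O(N^{K-1}).
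\]
So $\Delta\le\beta^2$ with probability tending to one in the uniform ensemble too, and (\ref{avg}) follows. $\square$

\medskip
We now construct the unit. Choose $\Lambda$ with $e^{s(F)}<\Lambda<\sqrt K$. By repetition, there are $(\eps/2)$-chains of arbitrarily large length $n$ with $\Lip(M_n)\le\Lambda^n$. Let
\[
Y=(X\times\{1\})\cup\{0\}\subset\mathbb R^{d+1},
\]
and let $Q$ be a cube containing $Y$. The extra point $0$ will mark an empty memory slot. Define $\widehat M:Y\to Y$ by $\widehat M(x,1)=(M_n(x),1)$ and $\widehat M(0)=0$. Compose $\widehat M$ with a Lipschitz retraction of a closed $r_0$-neighbourhood of $Y$ onto $Y$, and extend the result to a Lipschitz map $\Gamma:\mathbb R^{d+1}\to Q$. Then $\Gamma=\widehat M$ on $Y$, $\Gamma$ maps that neighbourhood into $Y$, and
\[
\Lip(\Gamma)\le L:=C_X\Lambda^n,
\]
where $r_0$ and $C_X$ depend only on $X$. Since $\Lambda<\sqrt K$, we can fix $n\ge2$ so large that
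\be
L\theta_n\le1/2 .
\label{contract}
\ee

Take a finite grid in $Q$ that comes within $\gamma$ of every point of $Q$, and write $[\,\cdot\,]$ for rounding to it. The state of a node is a {\it symbol} $a=(z^0,\dots,z^{n-1})$, made of $n$ grid points. The slots form a delay line:
\be
\begin{split}
z^k_{t+1}&=[Pz^{k-1}_t],\qquad 1\le k<n,\\
z^0_{t+1}&=[\Gamma(Pz^{n-1}_t)].
\end{split}
\label{line}
\ee
After each update, every node is independently reset to a uniformly random symbol with a small rational probability $\eta>0$.

Let $Z(k,x)\in Q^n$ have $(x,1)$ in slot $k$ and $0$ in the other slots. These points form $n$ disjoint copies of $X$. Put $r(Z(k,x))=M_k(x)$, and extend $r$ to a continuous function $Q^n\to\mathbb R^d$. If $X=[0,1]$, take the extension with values in $[0,1]$. This is the observable.

For the initial symbols, put $[0]$ in the slots $k\ge1$. Draw $z^0$ from the grid with weights proportional to
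\be
\max\big(0,\,2\gamma-|z^0-(m,1)|\big)^2 .
\label{weights}
\ee
Call the resulting law $p_m$. The weights sum to at least $\gamma^2$, so $\sqrt{p_m}$ is Lipschitz in $m$, as (\ref{prep}) requires.

Call a time step {\it good} if at most $2\eta N$ nodes are reset. In a good step, rounding and resets together perturb each slot by a field of norm at most
\[
\beta=2\gamma+\sqrt{2\eta}\;{\rm diam}\,Q .
\]
Put $b=2(nL+1)\beta$. With $n$, $\Gamma$ and $r$ fixed, take $\gamma$ and $\eta$ so small that $b\le r_0$ and $Lb<\min(1,\eps/2)$. Assume that the graph satisfies (\ref{avg}) and that all steps are good.

Follow a field as it travels along the slots. Suppose it is in slot $0$ and equals $w$, with $\|w-y\|\le b$ for some $y\in Y$. During the next $n-1$ steps it stays within $b+n\beta$ of $y$. The argument $v$ to which $\Gamma$ is then applied is within $(n-1)\beta$ of $P^nw$. Since $\|w-\overline w\|\le\|w-y\|$, the Lemma gives $\|v-\overline w\|\le\theta_nb+n\beta$. By (\ref{contract}), the field $w'$ that returns to slot $0$ satisfies
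\be
\|w'-\Gamma(\overline w)\|\le L(\theta_nb+n\beta)+\beta\le b .
\label{trap}
\ee
Moreover $|\overline w-y|\le b\le r_0$. So $y'=\Gamma(\overline w)$ belongs to $Y$, and
\be
|y'-\widehat M(y)|\le Lb<1 .
\ee
Thus $y'=0$ if $y=0$. If $y=(x,1)$, then $y'=(x',1)$ with $|x'-M_n(x)|\le\eps/2$. The hypothesis on $w$ is reproduced, and the argument can be repeated indefinitely.

At time $0$ the field in slot $0$ is within $2\gamma\le b$ of $(m,1)$. Each of the other fields stays within $n\beta$ of $0$ until it reaches $\Gamma$, and then enters slot $0$ within $nL\beta+\beta\le b$ of $0$. By induction there are points $m_0=m,m_n,m_{2n},\dots$ of $X$ with $|m_{(j+1)n}-M_n(m_{jn})|\le\eps/2$, such that at time $t=jn+k$, $0\le k<n$,
\be
\|z_t-Z(k,m_{jn})\|\le\sqrt n\,(b+n\beta).
\label{close}
\ee
Set $m_t=M_k(m_{jn})$. The chain property gives $|m_{t+1}-F(m_t)|\le\eps$ for all $t$. By uniform continuity, $|r(z)-r(z')|\le\eps/2+C|z-z'|$ on $Q^n$, with $C$ independent of $\gamma$ and $\eta$. If these two parameters are small enough, (\ref{close}) shows that the average of $r(z_t(i))$ is within $\eps$ of $m_t$. This is (\ref{track}).

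By the Chernoff bound, a step fails to be good with probability at most $e^{-\eta N/3}$. A union bound gives (b2) for the automaton, with $c=\eta/6$.

Finally, fix $t$ and let $N\to\infty$. With probability tending to one, all but $o(N)$ nodes have an upstream neighbourhood of depth $t$ that is a tree \cite{wormald}. At such a node the symbol has law $\Phi^t(p_m)$. Here $\Phi$ is the polynomial map that sends the common law of $K$ independent inputs to the law of the output. Each neighbourhood meets a bounded number of others, so, given the graph, averages have variance $O(1/N)$. The mean field therefore converges in probability to a deterministic $H_t(m)$. Conditions (\ref{track}) are closed and $X$ is compact, so they pass to the limit, first on finite time intervals and then for all times. This is (b1) for the automaton.

\medskip
{\it Expanding maps.}
Expanding maps can generate the noise of an automaton from the digits of their own state \cite{emul}. We need an exact version of this idea for the weak linear coupling in (\ref{model}).

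Rule (\ref{line}) depends only on the multiset $\alpha$ of the $K$ input symbols, and all transition probabilities are positive and rational. The new symbol can thus be written as $T(\alpha,\xi)$, with $\xi$ uniform on $\{0,\dots,q-1\}$ for some $q\ge2$.

Assign a number $y_a\in(0,1)$ to each symbol, and put
\[
y_{a,\alpha}=(1-g)y_a+\frac gK\sum_{a'\in\alpha}y_{a'} .
\]
Since $g<1/2$, different pairs $(a,\alpha)$ give different linear forms in the $y_a$. Indeed, $a$ is the only symbol whose coefficient exceeds $1/2$, and the remaining coefficients determine $\alpha$. Choosing the $y_a$ outside finitely many hyperplanes makes all the $y_{a,\alpha}$ distinct. Take $\delta>0$ so small that the intervals $[y_{a,\alpha},y_{a,\alpha}+\delta)$ are disjoint and lie in $[0,1)$. They include the intervals $J_a=[y_a,y_a+\delta)$.

Let $B=(1-g)I+gP$. Choose a positive integer $D$ such that $Dg/K$ is an integer, and put $\sigma=qD$. Then $DB$ is an integer matrix, and it is nonsingular because it is strictly diagonally dominant. For $0\le v<1$ define
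\be
\begin{split}
f(y_{a,\alpha}+\delta v)&=y_{T(\alpha,\xi)}+\delta\{\sigma v\},\\
\xi&=\lfloor\sigma v\rfloor \bmod q,
\end{split}
\label{f}
\ee
where $\{\cdot\}$ is the fractional part. At all other points put $f(x)=y_{a_*}+\delta\{\sigma x/\delta\}$, for a fixed symbol $a_*$. The map $f$ has finitely many branches, all of slope $\sigma$.

This map is mixing. Its image is $\bigcup_aJ_a$. On that set each branch maps affinely onto some $J_{a'}$, and every transition $a\to a'$ occurs. A density that is constant on the branches of $f^k$ becomes constant on each $J_a$ after $k$ steps, and then evolves by a positive stochastic matrix. Such densities, for all $k$, are dense among the densities on $\bigcup_aJ_a$.

For each $a$ pick a branch that maps onto $J_a$. Let $\rho_m$ be the mixture of the uniform laws on these branches, with weights $p_m(a)$. It satisfies (\ref{prep}). Write
\[
f(x_t(i))=y_{a_t(i)}+\delta\,u_t(i),\qquad 0\le u_t(i)<1 .
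\]
We claim that the symbols $a_t$ have exactly the law of the automaton, and that $u_t$ is uniform on $[0,1)^N$ and independent of $a_0,\dots,a_t$. This holds at $t=0$. If it holds at time $t$, then (\ref{model}) gives
\[
x_{t+1}(i)=y_{a_t(i),\alpha_t(i)}+\delta\,(Bu_t)(i),
\]
with $0\le(Bu_t)(i)<1$. A nonsingular integer matrix preserves Lebesgue measure on the torus. Hence $U=DBu_t \bmod 1$ is uniform and independent of $a_0,\dots,a_t$. By (\ref{f}),
\[
\xi(i)=\lfloor qU(i)\rfloor,\qquad u_{t+1}(i)=\{qU(i)\}.
\]
These $2N$ variables are uniform, mutually independent, and independent of the past symbols. This proves the claim.

Setting $\varphi(x)=r(a)$ when $f(x)\in J_a$ transfers (b1) and (b2) to the deterministic network. If $X=[0,1]$, build the automaton with accuracy $\eps/2$, choose $|y_a-r(a)|<\eps/4$, and take $\delta<\eps/4$. Then $|f-\varphi|<\eps/2$, so $f$ itself can serve as the observable. Its average converges because the $u_t(i)$ are independent and uniform.

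The Jacobian of (\ref{model}) is the constant matrix $\sigma B$. The Lyapunov exponents are therefore
\be
\lambda_k=\log\sigma+\log|1-g+g\nu_k|,
\ee
where $\nu_1,\dots,\nu_N$ are the eigenvalues of $P$. Since $|\nu_k|\le1$ and $D(1-2g)$ is a positive integer, every exponent is at least $\log q$. He and Huang \cite{hh} proved that, for random regular networks with any fixed $K\ge2$, the empirical distribution of the eigenvalues of $S$ converges in probability to the oriented Kesten--McKay law. After division by $K$, this law is (\ref{okm}). The function $\log|1-g+g\nu|$ is continuous on the closed unit disk, and (b3) follows.

\medskip
{\it Stretching rates.}
We turn to (c). Suppose that $F=\chi^{-1}\circ G\circ\chi$, where $\chi$ is a homeomorphism onto a manifold $X'$ of the same kind, and that $\Lip(G^t)\le C\Lambda^t$ with $\Lambda\ge1$. Approximate $\chi$ and $\chi^{-1}$ uniformly by Lipschitz maps $\psi:X\to X'$ and $\psi':X'\to X$, and put $M_t=\psi'\circ G^t\circ\psi$ for $t\ge1$. Uniformly in $t$ and $m$, the point $M_t(m)$ is close to the true orbit of $\chi^{-1}(\psi(m))$, which starts close to $m$. We obtain $\eps$-chains for every $\eps$, and hence $s(F)\le\log\Lambda$. The choice $G=F$ gives the upper bounds for $C^1$ maps and for torus maps.

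For a piecewise monotone map of $[0,1]$ we use a known variant of Parry's change of coordinates \cite{bobok}. The number of monotone pieces of $F^t$ grows at the exponential rate $\htop(F)$ \cite{ms}, and it bounds the total variation of $F^t$. For $\Lambda>e^{\htop(F)}$, the series
\[
\chi(x)=\sum_{t\ge0}\Lambda^{-t}\,{\rm Var}\big(F^t|_{[0,x]}\big)
\]
therefore defines a homeomorphism onto an interval. The variation of $F^t$ between $F(x)$ and $F(x')$ is at most that of $F^{t+1}$ between $x$ and $x'$. So $\chi\circ F\circ\chi^{-1}$ is $\Lambda$-Lipschitz, and $s(F)\le\htop(F)$.

For the reverse inequality, let $F$ be any continuous interval map and let $0<h<\htop(F)$. Misiurewicz's theorem \cite{ruette} provides arbitrarily large $k$ and disjoint closed intervals $I_1<\dots<I_\ell$, with $\ell\ge e^{kh}$, such that each $F^k(I_j)$ contains them all. Let $W$ be the convex hull of $I_2,\dots,I_{\ell-1}$. For small $\eps$, every $\eps$-chain has $\sup|M_{t+k}-F^k\circ M_t|$ smaller than the distance from $W$ to $I_1\cup I_\ell$.

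If $M_t$ maps an interval over $W$, that interval contains $\ell-2$ disjoint subintervals that $M_t$ maps onto $I_2,\dots,I_{\ell-1}$. On each of them $M_{t+k}$ takes values on both sides of $W$, and so covers $W$. By induction, $\Lip(M_{jk})\ge(\ell-2)^j|W|$. Applied to the repetitions of an $\eps$-chain of length $n$, this yields $\Lip(M_n)^{1/n}\ge(\ell-2)^{1/k}$. Hence $s(F)\ge k^{-1}\log(\ell-2)$. Letting $k\to\infty$ and then $h\to\htop(F)$ gives $s(F)\ge\htop(F)$.

On a torus and for small $\eps$, the retraction $\Pi$ turns straight segments into a homotopy from $M_{k+1}$ to $F\circ M_k$. Thus $M_n^{\,j}$ acts on first homology as $A^{nj}$. It stretches each basic loop by at most $\Lip(M_n)^j$, and the homology class of a loop has norm at most a constant times its length. So $\|A^{nj}\|\le C\,\Lip(M_n)^j$ for all $j$, which gives $\Lip(M_n)\ge R(A)^n$. This completes the proof of the Theorem.

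\medskip
{\it Discussion.}
The Theorem gives definite numbers. Connectivity $K=2$ suffices for all rotations, periodic or quasiperiodic, and for chaotic tent maps of slope below $\sqrt2$. An interval map with an orbit of odd period greater than one has $\htop>\frac12\log2$ \cite{ruette}, so no network with $K=2$ can track it with arbitrary accuracy. In the period-three window of the logistic family, $e^{\htop}$ is the golden mean and the minimal connectivity is exactly $3$. For Arnold's cat map, $e^{2s}=(7+3\sqrt5)/2$ and it is exactly $7$. None of these values depends on $g$.

The tracking in (b) is exponentially sensitive to the preparation when $s(F)>0$ and $\eps$ is small, by (\ref{sandwich}). Apply it to interval maps of constant slope $\pm\Lambda$, whose entropy is $\log\Lambda$, and let $\Lambda$ increase to $\sqrt K$. It follows that $\frac12\log K$ is the exact supremum of $\lambda_{\rm coll}$, already within model (\ref{model}).

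The square in $e^{2s}$ has the same origin as in the synchronization threshold \cite{gade}: averaging $K$ independent inputs reduces errors by $\sqrt K$. Our automata exploit this by keeping an internal variable nearly equal across the nodes. Inequality (\ref{lcoll}) shows that no other form of collective order does better. Counting upstream nodes against the information each can carry is also the basis of the bounds for noisy circuits in Ref.~\cite{es}.

Inequality (\ref{speed}) uses the graph only through $V_t$. By concavity of the square root, (a) also holds for directed Erd\H{o}s--R\'enyi graphs of mean in-degree $K$. On a lattice $V_t$ is polynomial in $t$, so only maps with $s(F)=0$ can be tracked with arbitrary accuracy from preparations of this kind. This agrees with the argument against collective chaos on lattices in Ref.~\cite{bohr}. Likewise, $H_t$ in (b1) depends only on the upstream tree. So (b1) remains true, with the same $f$, when each node picks $K$ inputs at random and out-degrees are unconstrained.

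Condition (\ref{prep}) can be traded for robustness. Suppose that $\rho_m$ is merely continuous in total variation, and that tracking survives any perturbation of $\rho_m$ below a fixed size in that distance. Mixing finitely many of the $\rho_m$ with weights of the form (\ref{weights}) then gives a preparation that obeys (\ref{prep}) and still tracks $F$. Thus (a) applies in this case too.

\medskip
{\it Conclusions and open problems.}
The minimal connectivity for a collective motion is fixed by its stretching rate, and at that connectivity the motion can coexist with extensive microscopic chaos. The optimum is taken over all units. The map $f$ that attains it is designed for $F$, $\eps$, $g$ and $K$, and has many branches. We have not derived the particular thresholds measured in Ref.~\cite{lopt}. The bound (\ref{lcoll}) applies to the logistic maps studied there, but the two continuous-time models lie outside our setting. The borderline case $K=e^{2s(F)}$ also remains open. A natural next question is how many additional links are needed when the slope or the number of branches of the unit is limited.

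\end{document}
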